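\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{situation}[theorem]{Situation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\cEnd}{\mathcal{E}\mathit{nd}}
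\newcommand{\cHom}{\mathcal{H}\mathit{om}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\module}{mod}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\pd}{pd}

\title{On noncommutative surfaces and minimal structure groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a normal surface carrying a tame order $\cA$ of global dimension two, over an algebraically closed field whose characteristic is not $2$, $3$ or $5$. We give a short proof of the theorem of Faber, Ingalls, Okawa and Satriano which identifies $\cA$-modules with twisted sheaves on a smooth tame stack. The local charts of the stack are found by making the structure group of one rank two bundle as small as possible, and no classification of singularities is used. When the characteristic divides the index of $\cA$, the theorem is false as originally stated. We show that its conclusion holds exactly when the reduced trace of $\cA$ is surjective.
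\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Orders and stacks are two ways of recording ramification over a variety, and a dictionary between them lets each borrow the tools of the other. Chan and Ingalls~\cite{CI} set up such a dictionary for curves. Faber, Ingalls, Okawa and Satriano~\cite{FIOS} did so for surfaces, building on local results of Artin~\cite{Ar} and of Reiten and Van den Bergh~\cite{RV}. On a surface the difficulty sits at finitely many points, where one has to produce a smooth chart and a finite group. The first example below suggests where to look for them. The second shows that they need not exist.

\begin{example}\label{ex:model}
Let a finite linearly reductive group scheme $G$ act linearly on $S=\bfk[[u,v]]$, and let $E$ be the bundle on $[(\Spec S\setminus 0)/G]$ associated with the representation $\bfk u\oplus\bfk v$. The Koszul complex is an exact sequence
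\[
0\to\det E\to E\to\cO\to 0 .
\]
The chart $\Spec S\setminus 0$ is a reduction of the structure group of $E$ from $\GL_2$ to $G$, and the coordinates $u,v$ are the components of $E\to\cO$.
\end{example}

\begin{example}[cf.\ Proposition~\ref{prop:jordan}]\label{ex:jordan}
In characteristic $p$ the Jordan plane
\[
\bfk\langle u,v\rangle/(uv-vu-v^2)
\]
is a tame order of global dimension $2$ and contains its centre as a direct summand. Its modules are not the twisted sheaves on any smooth tame stack.
\end{example}

\begin{question}
Which orders on surfaces come from smooth tame stacks? Can the stack be found without first identifying the singularities of the centre?
\end{question}

We answer both questions for the following orders. Throughout, $\bfk$ is algebraically closed and its characteristic is $0$ or $p\ge7$.

\begin{definition}\label{def:surface}
A \emph{noncommutative surface} is a pair $(X,\cA)$ with these properties.
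\begin{itemize}
\item $X$ is a connected normal quasi-projective $\bfk$-surface, with function field $K$.
\item $\cA$ is an $\cO_X$-order in a central simple $K$-algebra $A$, whose degree we call $n$.
\item $\cA$ is \emph{tame}, that is, reflexive and hereditary in codimension one, and its stalks at closed points have global dimension $2$.
\end{itemize}
We call $\cA$ \emph{trace split} if the reduced trace $\trd\colon\cA\to\cO_X$ is surjective.
\end{definition}

We write $\module\cA$ for the category of coherent right $\cA$-modules. A \emph{component} of an abelian category is a summand in a direct sum decomposition.

\begin{theorem}\label{thm:main}
For a noncommutative surface $(X,\cA)$ the following are equivalent.
\begin{itemize}
\item[(a)] $\cA$ is trace split.
\item[(b)] There are a smooth tame stack $\cX$ with coarse space $X$, which is a $\mu_N$-gerbe over a smooth tame stack with trivial generic stabilizer, and a $\bfk$-linear equivalence
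\[
\module\cA\simeq\coh^{(1)}\cX
\]
onto the $1$-twisted coherent sheaves.
\item[(c)] $\module\cA$ is equivalent to a component of $\coh\cX$ for some smooth tame stack $\cX$.
\end{itemize}
These conditions hold in characteristic $0$, and whenever $p$ does not divide the index of $A$. If $A$ is a matrix ring over $K$, then one can take $N=1$ in \textup{(b)}, so that $\cX$ is generically a scheme and $\module\cA\simeq\coh\cX$.
\end{theorem}

The main theorem of~\cite{FIOS}, Theorem~1.5 there, asserts (b) and the statement about matrix rings whenever $\cA$ is \emph{split}, meaning that $\cO_X\subset\cA$ locally has an $\cO_X$-linear retraction. A trace split order is split: if $\trd(a)=1$, then $b\mapsto\trd(ab)$ is a retraction. The converse fails for Example~\ref{ex:jordan}, so we obtain the following.

\begin{corollary}\label{cor:status}
The statement of \cite[Theorem~1.5]{FIOS} is true, even without its splitting hypothesis, in characteristic $0$ and when $p$ does not divide the index of $A$. For each $p\ge7$ it has a counterexample of index $p$.
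\end{corollary}

Thus we do not prove that statement word for word. We prove its conclusion for every order for which the conclusion is true, including those of index divisible by $p$.

The construction has three steps.
\begin{enumerate}
\item Away from finitely many points of $X$, the order $\cA$ is Morita equivalent to an Azumaya algebra $\cA_r$ on a root stack $\cX_r$.
\item Around each missing point, $\cX_r$ has only finitely many indecomposable vector bundles. This lets us run Example~\ref{ex:model} backwards. Local duality supplies $E\to\cO$, and we take a minimal linearly reductive group $G$ to which $E$ reduces. Minimality forces $G$ to be finite. It also forces the two components of $E\to\cO$ to generate the maximal ideal of the resulting cover, which is therefore regular.
\item Let $P$ be the affine hull over $X$ of the $\PGL_n$-torsor of $\cA_r$. By (2) it is smooth, and $\cX=[P/\SL_n]$.
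\end{enumerate}

The main saving is in step (2). The argument of~\cite{FIOS}, which is the only earlier one known to us in this generality, starts from the centre of the Rees algebra of the dualizing bimodule and passes to an index one cover. It then invokes Lipman's rationality criterion, the description of rational double points as quotients, the theorem of Liedtke, Martin and Matsumoto on $F$-regular surface singularities~\cite{LMM}, and the Chevalley--Shephard--Todd theorem for group schemes. Canonical stacks and Hopf--Galois theory complete the proof. We use none of these. Our inputs are Luna's fundamental lemma, local duality and the ideal theory of hereditary orders. The bound $p\ge7$ comes from a count of ranks in \S\ref{sec:charp}. To obtain (b) in characteristic $0$ one can omit that subsection and \S\ref{sec:converse}.

Several of the ideas are borrowed. For a complex surface singularity with no stack structure, our local Theorem~\ref{thm:local} is due to Auslander~\cite{Au} and Esnault~\cite{Es}; the classical proof rests on Mumford's smoothness criterion, and another proof is in~\cite{DITW}. The bundle $E$ is Auslander's fundamental module. The effect of tensor products on almost split sequences goes back to~\cite{Au,AC}, and Lemma~\ref{lem:ranks} is a fragment of the theory of additive functions on Euclidean diagrams~\cite{HPR}. Minimal reductive structure groups were studied by Bogomolov~\cite{Bo} and O'Sullivan~\cite{OS}. For schemes in characteristic $0$, Lemma~\ref{lem:minimal} follows from~\cite[Corollary~3.5]{BO}. Step (1) is a known construction~\cite{RV,CI,KL,FIOS,BBG}, in which we use strong gradings as De Deyn does~\cite[\S4]{DD}. The transfer of finite representation type along a splitting, the formal part of Theorem~\ref{thm:morita} and the passage to a gerbe are as in~\cite{FIOS}. For presentations of stacks by frame bundles see~\cite{EHKV}. What we add is the use of a minimal reduction of $E$ to build the chart, its extension to $p\ge7$, and the trace criterion. No result of~\cite{FIOS} or~\cite{RV} is assumed.

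\subsection*{Conventions}
Subgroups are closed subgroup schemes, stabilizers are scheme-theoretic, and torsors are fppf torsors. A \emph{smooth tame stack} is a smooth algebraic stack of finite type over $\bfk$ with finite inertia and linearly reductive stabilizers. Pushforward to its coarse space is exact and preserves coherence~\cite{AOV}. We write $\Gamma(F)$ for the global sections of $F$.

\section{Finding the local chart}\label{sec:local}

This section is commutative. We work in the following setting.

\begin{situation}\label{sit:local}\leavevmode
\begin{itemize}
\item $(R,\fm)$ is a complete normal noetherian local $\bfk$-algebra of dimension $2$ with residue field $\bfk$, and $U=\Spec R\setminus\{\fm\}$.
\item $r\colon\cU\to U$ is the root stack~\cite{Ca} of orders $e_i$ along finitely many distinct closed points $D_i$ of $U$.
\item There are only finitely many indecomposable vector bundles on $\cU$, up to isomorphism.
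\end{itemize}
\end{situation}

Near $D_i=\{t=0\}$, the stack $\cU$ is the quotient of $\Spec\cO[s]/(s^{e_i}-t)$ by $\mu_{e_i}$. Put $\cD_i=\{s=0\}$. The functor $r_*$ is exact, and over a neighbourhood of $D_i$ each vector bundle $F$ is a sum of line bundles $\cO(j\cD_i)$ with $0\le j<e_i$. Hence $r_*F$ is a vector bundle and $\Gamma(F)$ is a finitely generated reflexive $R$-module. As $R$ is complete, an indecomposable bundle has a local endomorphism ring with residue field $\bfk$, and the Krull--Schmidt theorem holds.

\subsection{Review of Luna's lemma}

The next theorem is valid in every characteristic; see \cite{Lu,BR} or \cite[Theorem~3.14]{AHR}.

\begin{theorem}[Luna's fundamental lemma]\label{thm:luna}
Let $Y'\to Y$ be an equivariant morphism of smooth affine $\GL_2$-varieties. Suppose that it is \'etale along a closed orbit $O'$ and maps $O'$ isomorphically onto a closed orbit. Then the image of $O'$ in $Y'\git\GL_2$ has an open neighbourhood $T$ which is \'etale over $Y\git\GL_2$ and whose preimage in $Y'$ is $T\times_{Y\git\GL_2}Y$.
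\end{theorem}

We also use two standard facts about a linearly reductive group $G\subset\GL_2$ acting on an affine scheme $Z$ of finite type~\cite[\S12]{Al}. The scheme $\GL_2\times^GZ$ is affine, and points of $Z$ with closed orbit have linearly reductive stabilizers (Matsushima's theorem).

Let $E$ be a rank two bundle on $\cU$, with frame bundle $\Fr(E)$. We say that $E$ \emph{reduces to} $G\subset\GL_2$ if $\Fr(E)$ is induced from a $G$-torsor. Equivalently, there is an equivariant morphism $\Fr(E)\to\GL_2/G$.

\begin{lemma}\label{lem:reduce}
Let $\Fr(E)\to Z$ be an equivariant morphism to an affine $\GL_2$-scheme of finite type over $\bfk$. If all points of $Z(\bfk)$ with closed orbit have linearly reductive stabilizers, then $E$ reduces to one of these stabilizers.
\end{lemma}

\begin{proof}
Embed $Z$ as a closed stable subscheme of a representation $Y$. Invariant functions on $Y$ pull back to $\Gamma(\cO_\cU)=R$, which gives a morphism $\Spec R\to Y\git\GL_2$. Let $O\subset Y$ be the closed orbit over the image of $\fm$. Then $O\subset Z$. Otherwise some invariant function would be $1$ on $O$ and $0$ on $Z$, and its image in $R$ would be both a unit and zero.

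Choose $z\in O(\bfk)$, with stabilizer $H$. As $H$ is linearly reductive, $T_zO$ has an $H$-stable complement $L$ in $Y$. The morphism
\[
Y'=\GL_2\times^HL\longrightarrow Y,\qquad[g,l]\longmapsto g(z+l),
\]
maps the zero section $\GL_2/H$ isomorphically onto $O$ and is bijective on tangent spaces along it. Take $T$ as in Theorem~\ref{thm:luna}. Since $R$ is henselian with residue field $\bfk$, the morphism $\Spec R\to Y\git\GL_2$ lifts to $T$. We obtain equivariant morphisms
\[
\Fr(E)\to T\times_{Y\git\GL_2}Y\subset Y'\to\GL_2/H.\qedhere
\]
\end{proof}

\subsection{The fundamental bundle}

Let $\omega_R$ be a canonical module and $\omega_U$ its restriction to $U$. Put
\[
\omega=r^*\omega_U\otimes\cO\Bigl(\sum(e_i-1)\cD_i\Bigr).
\]
Then $r_*\omega=\omega_U$, and $I=H^1(\cU,\omega)=H^2_\fm(\omega_R)$ is an injective hull of $\bfk$. Fix an embedding $\bfk\subset I$. For each vector bundle $F$, the pairing $r_*F\otimes r_*(F^\vee\otimes\omega)\to\omega_U$ is perfect, as one checks on $F=\cO(j\cD_i)$ with $0\le j<e_i$. Local duality over $R$ therefore gives $H^1(\cU,F^\vee\otimes\omega)\simeq\Hom_R(\Gamma(F),I)$. For $F=\cHom(M,N)$ this says that composition followed by the trace induces a natural isomorphism
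\begin{equation}\label{eq:duality}
\Ext^1(N,M\otimes\omega)\simeq\Hom_R\bigl(\Hom(M,N),I\bigr).
\end{equation}

If $M$ is indecomposable, the residue map $\End(M)\to\bfk\subset I$ thus defines a nonsplit extension, the \emph{almost split sequence}
\begin{equation}\label{eq:AR}
0\to M\otimes\omega\xrightarrow{\ \alpha_M\ }\theta M\xrightarrow{\ \beta_M\ }M\to0 .
\end{equation}
Its pullback along a map of bundles $f\colon N\to M$ corresponds to the functional sending $g\colon M\to N$ to the residue of $fg$. Hence $f$ factors through $\beta_M$ if and only if it is not a split epimorphism. In the same way, a map $M\otimes\omega\to N$ factors through $\alpha_M$ if and only if it is not a split monomorphism.

From now on $E=\theta\cO$. It has rank two and determinant $\omega$. Regarding sections of $F$ as maps $F^\vee\to\cO$, we get the following.

\begin{lemma}\label{lem:lift}
The map $\Gamma(F\otimes E)\to\Gamma(F)$ induced by $\beta_\cO$ is surjective if $\cO$ is not a summand of the bundle $F$. For $F=\cO$ its image is $\fm$.\qed
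\end{lemma}

\subsection{Characteristic \texorpdfstring{$p\ge7$}{p at least 7}}\label{sec:charp}

We need $E$ to reduce to some linearly reductive group. In characteristic $0$ the group $\GL_2$ will do, so in this subsection the characteristic is $p\ge7$.

\begin{lemma}\label{lem:ranks}
Let $M$ be an indecomposable bundle and $N$ an indecomposable summand of $\theta M$.
\begin{enumerate}
\item $M\otimes\omega$ is a summand of $\theta N$.
\item Either $\rk N=\frac12\rk M$ or $\rk N\ge\frac23\rk M$.
\item If $\rk N=\rk M+1$, then $\rk N\le6$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $\iota\colon N\to\theta M$ and $\rho\colon\theta M\to N$ with $\rho\iota=1$. Since \eqref{eq:AR} does not split, neither $\rho\alpha_M$ nor $\beta_M\iota$ is an isomorphism. So $\rho\alpha_M=\beta_Nh$ for some $h\colon M\otimes\omega\to\theta N$. If $h$ were not a split monomorphism, we could write $h=h'\alpha_M$, and then $\rho-\beta_Nh'=c\beta_M$ for some $c\colon M\to N$. This would make $1=\beta_Nh'\iota+c\beta_M\iota$ a sum of two nonunits of the local ring $\End(N)$.

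(2) Since $\rk\theta N=2\rk N$, part (1) gives $\rk N\ge\frac12\rk M$. If the inequality is strict, then $\theta N$ has a further indecomposable summand. By the same inequality this summand has rank at least $\frac12\rk N$. Thus $2\rk N\ge\rk M+\frac12\rk N$.

(3) There are finitely many such pairs $(M,N)$, so we may assume that $m=\rk N$ is maximal. By (1), $\theta N=(M\otimes\omega)\oplus F$ with $\rk F=m+1$. By maximality $F$ is decomposable. Applying (2) to its summands, we see that its rank is either $\frac m2+\frac m2$ or at least $\frac m2+\frac{2m}3$. Hence $m+1\ge\frac{7m}6$.
\end{proof}

\begin{corollary}\label{cor:sym}
One of $\Sym^5E$ and $\Sym^6E$ is decomposable.
\end{corollary}

\begin{proof}
Suppose that $M=\Sym^5E$ is indecomposable. Under \eqref{eq:duality}, the tensor product of $M$ with $0\to\omega\to E\to\cO\to0$ corresponds to the functional $f\mapsto\tr(f)\bmod\fm$ on $\End(M)$. If $f$ is in the radical, then $f^{p^j}\in\fm\End(M)$ for large $j$, so $\tr(f)^{p^j}=\tr(f^{p^j})\in\fm$. The functional is therefore $\rk M=6$ times the residue map. Since $6$ is invertible, $\theta M\simeq M\otimes E$, and the multiplication map $M\otimes E\to\Sym^6E$ splits. As $\Sym^6E$ has rank $7$, it is decomposable by Lemma~\ref{lem:ranks}(3).
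\end{proof}

\begin{proposition}\label{prop:linred}
The bundle $E$ reduces to a linearly reductive subgroup of $\GL_2$.
\end{proposition}

\begin{proof}
For some $d\le6<p$, the bundle $\Sym^dE$ has an idempotent endomorphism of rank $\ell$ with $0<\ell<d+1$. This is an equivariant morphism from $\Fr(E)$ to the affine scheme of idempotents of rank $\ell$ in $\End(\Sym^d\bfk^2)$. By Lemma~\ref{lem:reduce} it suffices to show that the stabilizer $H$ of any such idempotent $\epsilon$ is linearly reductive.

Since $d<p$, a nonzero nilpotent element of $\mathfrak{gl}_2$ acts on $\Sym^d\bfk^2$ with a single Jordan block, and so does a nontrivial unipotent element of $\GL_2(\bfk)$. Neither can commute with $\epsilon$. Thus $\Lie H$ meets the two-dimensional nilpotent cone only in $0$, and $\dim\Lie H\le2$. Note that $H$ contains the scalars. If $\dim\Lie H=2$, then $\Lie H$ contains a matrix with distinct eigenvalues, and hence contains $\operatorname{diag}(1,0)$ in a suitable basis. This element has the distinct eigenvalues $0,\dots,d$ on $\Sym^d\bfk^2$. So $\epsilon$ is diagonal and $H$ contains the diagonal torus.

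In either case $H$ contains a torus of dimension $\dim\Lie H$. Hence $H$ is smooth and this torus is $H^0$. Since $H(\bfk)$ has no nontrivial unipotent element, the Jordan decomposition shows that $H/H^0$ has order prime to $p$. So $H$ is linearly reductive.
\end{proof}

\subsection{The minimal structure group}

We return to characteristic $0$ or $p\ge7$. Since $\GL_2$ is noetherian, we can choose $G$ minimal among the linearly reductive subgroups to which $E$ reduces. Let $q\colon Q\to\cU$ be a $G$-torsor inducing $\Fr(E)$, and write $V_Q$ for the bundle associated with a representation $V$ of $G$.

\begin{lemma}\label{lem:minimal}
If $V$ and $W$ are nonisomorphic irreducible representations of $G$, then $V_Q$ and $W_Q$ have no nonzero summand in common.
\end{lemma}

\begin{proof}
A common summand of rank $\ell>0$ gives a $G$-equivariant morphism from $Q$ to the affine scheme
\[
Z=\{(a,b)\in\Hom_\bfk(V,W)\times\Hom_\bfk(W,V):ba\text{ is idempotent of rank }\ell\}.
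\]
Apply Lemma~\ref{lem:reduce} to the induced morphism $\Fr(E)\to\GL_2\times^GZ$. Its hypothesis holds by Matsushima's theorem. So $E$ reduces to a linearly reductive group of the form $G_z$ with $z\in Z(\bfk)$. By Schur's lemma $G$ fixes no point of $Z$, so $G_z\ne G$. This contradicts minimality.
\end{proof}

\begin{theorem}\label{thm:local}
In Situation~\ref{sit:local} there is a finite linearly reductive group scheme $G$ acting on $S\simeq\bfk[[u,v]]$ and fixing the closed point $0$, such that $R=S^G$ and
\[
\cU\simeq[(\Spec S\setminus0)/G]\quad\text{over }R.
\]
\end{theorem}

\begin{proof}
Take $G$ and $Q$ as above. There are finitely many indecomposable bundles, so by Lemma~\ref{lem:minimal} there are finitely many irreducible representations $V$. Hence $\cO(G)\simeq\bigoplus_VV^{\oplus\dim V}$ has finite dimension, and $G$ is finite. Thus $S=\Gamma(\cO_Q)$ is a finite $R$-algebra with $S^G=R$.

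By Lemma~\ref{lem:minimal} again, $\cO$ occurs exactly once as a summand of $q_*\cO_Q=\cO(G)_Q$. Lemma~\ref{lem:lift} now shows that the cokernel of
\[
\Gamma(q^*E)=\Gamma(q_*\cO_Q\otimes E)\longrightarrow\Gamma(q_*\cO_Q)=S
\]
is $\bfk$. But $q^*E$ is trivial of rank two. The image is therefore a $G$-stable maximal ideal with two generators $u,v$. Since $S^G$ is local, the maximal ideals of $S$ form one orbit, so $S$ is local. It is complete of dimension $2$, whence $S\simeq\bfk[[u,v]]$.

Finally, the stabilizers $\mu_{e_i}$ of $\cU$ act faithfully on the fibres of $\omega=\det E$, and $q^*\omega$ is trivial. So $Q$ has trivial stabilizers. It therefore equals its coarse space, which is $\Spec_U(r_*q_*\cO_Q)=\Spec S\setminus0$.
\end{proof}

\section{The root stack \texorpdfstring{$(\cX_r,\cA_r)$}{(Xr, Ar)}}\label{sec:root}

In this section and the next, $(X,\cA)$ is a trace split noncommutative surface.

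\subsection{Codimension one}

Let $\fo$ be the local ring of $X$ at a point of codimension one, $t$ a uniformizer, and $\Delta$ the stalk of $\cA$. Since $\Delta$ is a hereditary order, its invertible two-sided fractional ideals form a cyclic group generated by $J=\rad\Delta$; see \cite[\S6]{Ha} or \cite[\S39]{Re}. In particular $t\Delta=J^e$ for some $e\ge1$. Adjoin $s$ with $s^e=t$, and put
\begin{equation}\label{eq:B}
B=\bigoplus_{j\in\bZ/e}J^{-j}s^j\subset A\otimes_KK(s).
\end{equation}
Each summand depends only on $j$ modulo $e$, and $B$ is an $\fo[s]$-order.

\begin{lemma}\label{lem:azumaya}
$B$ is an Azumaya algebra over $\fo[s]$.
\end{lemma}

\begin{proof}
A star will denote the dual lattice for the form $\trd(ab)$. The two-sided fractional ideal $\Delta^*$ is projective on each side, because $\Delta$ is hereditary. Its left and right orders equal $\Delta$, because $\Delta^{**}=\Delta$. So it is invertible, and $t\Delta^*$ is a power of $J$. Since $\trd(\Delta)=\fo$, we have $\Delta\not\subset t\Delta^*$. Hence $t\Delta^*\subset J$.

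The $\fo[s]$-lattice $B^*\supset B$ is $\bZ/e$-graded. Let $as^j\in B^*$ with $a\in A$. Pairing with $J^{j+1}s^{-j-1}$ gives $\trd(aJ^{j+1})\subset K\cap s\fo[s]=t\fo$. So $aJ^{j+1}\subset t\Delta^*\subset J$, that is, $a\in J^{-j}$. Thus $B^*=B$.

Now take dual bases $(b_i)$ and $(b_i^*)$ of $B$. The identity $\sum_ib_iyb_i^*=\trd(y)$ can be checked on matrix units over a splitting field. It shows that the image of $B\otimes B^{\mathrm{op}}\to\End_{\fo[s]}(B)$ contains all maps $y\mapsto\trd(ay)b$ with $a,b\in B$. These span the target. A surjection between free modules of equal rank is bijective, so $B$ is Azumaya.
\end{proof}

Let $D_i$ be the finitely many prime divisors along which $\cA$ is not Azumaya, and $e_i$ the corresponding integers $e$. Let $\cJ_i\subset\cA$ be the ideal of sections which lie in the radical at the generic point of $D_i$. There is an open set $X^\circ\subset X$ with finite complement on which $X$ is smooth, the $D_i$ are smooth and disjoint, and $\cJ_i^{e_i}=\cA(-D_i)$. In particular the $\cJ_i$ are invertible there. Let
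\[
r\colon\cX_r\to X^\circ
\]
be the root stack of orders $e_i$ along the $D_i$. It is smooth and tame.

Formula \eqref{eq:B}, with $\cJ_i$ in place of $J$, defines a graded algebra on each chart $\Spec\cO[s]/(s^{e_i}-t)$. It is the subsheaf $\sum_j\cJ_i^{-j}\cdot\cO(-j\cD_i)$ of the sheaf of rational sections of $r^*\cA$. So it does not depend on $t$, and it agrees with $r^*\cA$ away from $\cD_i$. These algebras glue to an algebra $\cA_r$ on $\cX_r$ with $r_*\cA_r=\cA|_{X^\circ}$. By Lemma~\ref{lem:azumaya}, after removing finitely many more points from $X^\circ$ we may assume that $\cA_r$ is Azumaya.

\begin{lemma}\label{lem:dade}
The functor $r_*\colon\module\cA_r\to\module\cA|_{X^\circ}$ is an equivalence, and remains one after base change to a noetherian scheme flat over $X^\circ$. The stabilizers of $\cX_r$ act faithfully on the fibres of $\cA_r$.
\end{lemma}

\begin{proof}
On each chart the algebra is strongly graded: the product of the parts of degrees $j$ and $j'$ is the whole part of degree $j+j'$. This property survives base change. It implies that taking the part of degree $0$ is an equivalence on graded modules~\cite[Theorem~2.8]{Da}. The fibre at a point of $\cD_i$ is also strongly graded, so its part of degree $1$ is nonzero.
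\end{proof}

\subsection{The missing points}

Let $x\in X$ be a closed point, $R=\widehat{\cO}_{X,x}$ and $\Lambda=\cA\otimes R$. The following well-known fact~\cite{Ra} does not use the trace.

\begin{lemma}\label{lem:projective}
A finitely generated $\Lambda$-module $M$ which is reflexive over $R$ is projective.
\end{lemma}

\begin{proof}
The global dimension of $\Lambda$ is $\pd(\Lambda/\rad\Lambda)$, which is unchanged by completion and so equals $2$. If $M\ne0$, choose an $M$-regular sequence $a,b\in\fm$. As $\fm$ annihilates $\Ext_\Lambda^*(-,\Lambda/\rad\Lambda)$, we have $\pd M+2=\pd M/(a,b)M\le2$.
\end{proof}

Now let $x\notin X^\circ$. Put $\cU=\cX_r\times_X\Spec R$, and let $\cB$ be the pullback of $\cA_r$ to $\cU$. By excellence, $R$ is normal and $\cU$ is the root stack of the punctured spectrum $U$ along the branches of the $D_i$.

\begin{proposition}\label{prop:finite}
For each vector bundle $F$ on $\cU$ there is an $m$ such that $F\otimes\cB$ is a summand of $\cB^m$ as a $\cB$-module, and $F$ is a summand of $\cB^m$ as a vector bundle. In particular $\cU$ is as in Situation~\ref{sit:local}.
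\end{proposition}

\begin{proof}
The $\Lambda$-module $\Gamma(F\otimes\cB)$ is reflexive, so it is a summand of some $\Lambda^m$. Restricting to $U$ and applying Lemma~\ref{lem:dade} proves the first claim. An element of $\Lambda$ of reduced trace $1$ splits $\trd\colon\cB\to\cO_\cU$, so $F$ is a summand of $F\otimes\cB$. By Krull--Schmidt, every indecomposable bundle is then a summand of $\cB$.
\end{proof}

\section{The quotient stack \texorpdfstring{$(\cX_c,\cA_c)$}{(Xc, Ac)}}\label{sec:quotient}

\subsection{Construction}

For an Azumaya algebra $\cB$ of degree $n$ on a stack, let $\Fr(\cB)$ be the $\PGL_n$-torsor of isomorphisms $M_n(\cO)\simeq\cB$. Suppose that the stack is $[T/G]$ with $T$ affine and $G$ finite, and that its stabilizers act faithfully on the fibres of $\cB$. Then $\Fr(\cB)$ is an affine scheme, since it is the quotient of the affine scheme $\Fr(\cB|_T)$ by a free action of $G$.

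By Lemma~\ref{lem:dade}, $P^\circ=\Fr(\cA_r)$ is therefore a smooth scheme which is affine over $X^\circ$. Let $f\colon P^\circ\to X$ be the projection, and define
\[
P=\Spec_X(f_*\cO_{P^\circ}),\qquad\pi\colon\cX_c=[P/\PGL_n]\longrightarrow X .
\]
Let $\cA_c$ be the Azumaya algebra associated with the torsor $P\to\cX_c$. Over $X^\circ$ the pair $(\cX_c,\cA_c)$ is $(\cX_r,\cA_r)$.

\begin{proposition}\label{prop:smooth}
For $x\notin X^\circ$, let $R$ and $\cU$ be as above, and let $S$ and $G$ be given by Theorem~\ref{thm:local}. Then
\[
\cX_c\times_X\Spec R\simeq[\Spec S/G].
\]
The stack $\cX_c$ is smooth and tame, with coarse space $X$ and trivial generic stabilizer.
\end{proposition}

\begin{proof}
As $S$ is regular of dimension $2$, restriction to $\cU$ is an equivalence on the vector bundles of $[\Spec S/G]$, and it respects tensor products. So $\cB$ extends to an Azumaya algebra $\overline\cB$, and Proposition~\ref{prop:finite} holds for $\overline\cB$ as well. Applying it to the bundle given by a faithful representation, we see that $G$ acts faithfully on the fibre of $\overline\cB$ at $0$.

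Hence $\Fr(\overline\cB)$ is an affine scheme of finite type over $R$. It is regular, since it has a finite flat cover which is smooth over $S$. It contains $P^\circ\times_X\Spec R$ as the complement of a closed subset of codimension $2$, so the two schemes have the same functions. By flat base change, $\Fr(\overline\cB)=P\times_X\Spec R$. Dividing by $\PGL_n$ gives the first claim.

The open set $X^\circ$ and the finitely many schemes $\Spec R$ form an fpqc cover of $X$. By descent along this cover, $P$ is of finite type and regular, hence smooth, and $\cX_c$ has finite inertia. Coarse spaces commute with flat base change, so the coarse space is $X$. The nontrivial stabilizers are among the groups $\mu_{e_i}$ and $G$, which are linearly reductive.
\end{proof}

\subsection{The Morita equivalence}

The sheaves $\pi_*\cA_c$ and $\cA$ agree on $X^\circ$, and each is the direct image of its restriction to $X^\circ$. So $\pi_*\cA_c=\cA$.

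\begin{theorem}\label{thm:morita}
The functor $\pi_*\colon\module\cA_c\to\module\cA$ is a $\bfk$-linear equivalence.
\end{theorem}

\begin{proof}
This functor is exact and has the left adjoint $N\mapsto\pi^*N\otimes_{\pi^*\cA}\cA_c$. The unit is an isomorphism for $N=\cA$, hence for all $N$ by taking local presentations. So $\pi_*$ kills the kernel and the cokernel of the counit. It remains to show that $\pi_*M=0$ implies $M=0$.

Over $X^\circ$ this follows from Lemma~\ref{lem:dade}. The pullback of $M$ to $[\Spec S/G]$ is a quotient of $V\otimes_\bfk\overline\cB$ for some finite-dimensional representation $V$, and hence of some $\overline\cB{}^m$ by Proposition~\ref{prop:finite}. Thus it is generated by its global sections. These vanish by flat base change.
\end{proof}

\section{The gerbe \texorpdfstring{$\cX_g$}{Xg}}\label{sec:gerbe}

We can now prove all of Theorem~\ref{thm:main} except for the implication (c)$\Rightarrow$(a). Recall that a coherent sheaf on a $\mu_N$-gerbe is the direct sum of its weight spaces for $\mu_N$. Sheaves of weight $1$ are called $1$-twisted, and pullback identifies sheaves on the base with sheaves of weight $0$; see~\cite[\S3.1.1]{Li}. In particular (b) implies (c).

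Assume (a). The morphism
\[
g\colon\cX_g=[P/\SL_n]\longrightarrow[P/\PGL_n]=\cX_c
\]
is a $\mu_n$-gerbe. So $\cX_g$ is smooth and tame, with coarse space $X$. The standard representation of $\SL_n$ gives a $1$-twisted bundle $W$ with $\cEnd(W)=g^*\cA_c$. By Morita theory, $\cHom(W,-)$ identifies $1$-twisted sheaves with right $g^*\cA_c$-modules of weight $0$. Together with Theorem~\ref{thm:morita} this gives
\[
\coh^{(1)}\cX_g\simeq\module\cA_c\simeq\module\cA,
\]
which is (b).

\begin{lemma}\label{lem:index}
If the index $d$ of $A$ is nonzero in $\bfk$, then $\cA$ is trace split.
\end{lemma}

\begin{proof}
The intersection of $\cA$ with a minimal right ideal of $A$ is a reflexive sheaf of rank $nd$. By Lemma~\ref{lem:projective}, its completion at any closed point is isomorphic to $\epsilon\Lambda^m$ for an idempotent $\epsilon\in M_m(\Lambda)$. Over a splitting field $\epsilon$ becomes an idempotent matrix of rank $d$. So $\sum_i\trd(\epsilon_{ii})=d$ is a unit.
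\end{proof}

Finally let $A=M_n(K)$. Then $\cA$ is trace split by Lemma~\ref{lem:index}. The intersection $W_0$ of $\cA_c$ with a minimal left ideal of $A$ is reflexive of rank $n$. It is a vector bundle, since $\cX_c$ is smooth of dimension $2$. The map $\cA_c\to\cEnd(W_0)$ is a homomorphism of Azumaya algebras of the same degree, hence an isomorphism. Therefore $\module\cA\simeq\module\cA_c\simeq\coh\cX_c$, and we may take $\cX=\cX_c$ and $N=1$.

\section{The converse and a counterexample}\label{sec:converse}

The next proposition finishes the proof of Theorem~\ref{thm:main}. We use the following standard fact~\cite[Chapter~IV]{Ga}. A finite algebra over a complete noetherian local ring is determined up to Morita equivalence by its category of modules of finite length, and the components of that category correspond to the direct factors of the algebra.

\begin{proposition}\label{prop:converse}
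Let $(X,\cA)$ be a noncommutative surface. If $\module\cA$ is equivalent to a component of $\coh\cX$ for a smooth tame stack $\cX$, then $\cA$ is trace split.
\end{proposition}

\begin{proof}
Fix a closed point of $X$, with $R$ and $\Lambda$ as before. The ring $\Lambda$ is prime. So its modules of finite length form an indecomposable component of the category of finite length objects in $\module\cA$, and hence of that in $\coh\cX$. This component is supported over one closed point of the coarse space of $\cX$. Let $R'$ be the completed local ring at that point, which is a normal domain, and let $\cX'$ be the base change of $\cX$ to $R'$.

By \cite[Theorem~3.2]{AOV} there is a finite flat cover $h\colon T\to\cX'$ with $T$ finite over $R'$. The bundle $(h_*\cO_T)^\vee$ is a projective generator of $\coh\cX'$. By the fact just recalled, it has a nonzero summand $W$ such that $\Sigma=\End(W)$ is Morita equivalent to $\Lambda$. Write $\Sigma\simeq\epsilon M_m(\Lambda)\epsilon$ with $\epsilon$ idempotent. Then $\Sigma$ is an $R$-order in a central simple algebra, and $\trd(\Sigma)\subset\trd(\Lambda)$. Its centre $R$ is a finite extension of $R'$.

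The trace $\cEnd(W)\to\cO_{\cX'}$ is surjective, and taking global sections on $\cX'$ is exact. So some $a\in\Sigma$ has trace $1$ on $W$. Let $\Omega$ be an algebraic closure of the fraction field of $R'$. The fibre of $W$ at an $\Omega$-point of $\cX'$ over $R'$ is a representation of $\Sigma$. On each composition factor, $R$ acts through an $R'$-embedding $\sigma_j\colon R\to\Omega$, and the factor is the simple module of the matrix algebra $\Sigma\otimes_{R,\sigma_j}\Omega$. Therefore
\[
1=\sum_j\sigma_j(\trd a).
\]
As $R'$ is complete, its integral closure in $\Omega$ is local, and every $\sigma_j$ sends $\fm$ into the maximal ideal of that ring. So $\trd a\notin\fm$, and $\trd(\Lambda)=R$.
\end{proof}

It remains to justify Example~\ref{ex:jordan}, and with it Corollary~\ref{cor:status}.

\begin{proposition}\label{prop:jordan}
In characteristic $p$, the algebra $\Pi=\bfk\langle u,v\rangle/(uv-vu-v^2)$ is a split tame order of global dimension $2$ with centre $C=\bfk[u^p,v^p]$. It is not trace split.
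\end{proposition}

\begin{proof}
As an Ore extension of $\bfk[v]$, the algebra $\Pi$ is a graded noetherian domain with basis $v^iu^j$ and global dimension at most $2$. We have
\[
[u,v^p]=pv^{p+1}=0,\qquad[u^p,v]=(\operatorname{ad}u)^p(v)=p!\,v^{p+1}=0.
\]
So $C$ is central, and $\Pi$ is free of rank $p^2$ over $C$ with a basis containing $1$. In particular $C$ is a direct summand, and the global dimension at each closed point is exactly $2$. The ring of fractions is a noncommutative division algebra of dimension $p^2$ over the fraction field of $C$. Hence it is central of degree $p$, and $C$, being normal, is the centre of $\Pi$.

Since $[v^{-1},u]=1$, the ring $\Pi[v^{-p}]$ is a localization of the Weyl algebra, so it is Azumaya. At the prime $(v^p)$ of $C$, the normal element $v$ generates the radical, with quotient $\bfk(u)$. The radical is thus free, and the localization is hereditary. So $\Pi$ is tame.

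The reduced trace commutes with the automorphisms that rescale $u$ and $v$ by a common factor, so it preserves degrees. Since $\trd(1)=p=0$, its image lies in $(u^p,v^p)$.
\end{proof}

\begin{remark}
For $\Pi$ the construction already fails in codimension one. At the prime $(v^p)$, the algebra $B$ of \eqref{eq:B} has $B/sB$ generated by $\bfk(u)$ and $sv^{-1}$. As $[sv^{-1},u]=s$, this quotient is commutative, so $B$ is not Azumaya. In~\cite{FIOS} the corresponding Azumaya property is quoted from \cite[Proposition~5.1]{RV}, where the characteristic is zero.
\end{remark}

\end{document}
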